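# A short proof of the curve semistability theorem for nilpotent Higgs bundles of rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruzzo and Graña Otero proved that a nilpotent Higgs bundle of rank three on a smooth complex projective variety is curve semistable if and only if it is semistable with vanishing discriminant. We give a short proof. On a blown-up surface the Higgs field is strictly upper triangular. If a superdiagonal entry vanishes, Kleiman's theorem bounds the discriminant. If neither does, the closedness of holomorphic 1-forms forces the discriminant to vanish. The second argument also settles the case of regular nilpotent Higgs fields in every rank.

## 1. Introduction

Let $X$ be a smooth connected complex projective variety of dimension $n$. A *Higgs bundle* $(E,\phi)$ on $X$ is a vector bundle $E$ with a morphism $\phi\colon E\to E\otimes\Omega^1_X$ such that $\phi\wedge\phi=0$. It is *nilpotent* if the contraction $\phi_t$ is nilpotent for every tangent vector $t$. If $E$ has rank $r$, its discriminant is
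$$\Delta(E)=c_2(E)-\frac{r-1}{2r}\,c_1(E)^2\in H^4(X,\mathbb Q).$$
The pullback of $(E,\phi)$ by $f\colon Y\to X$ is $f^*E$, with the Higgs field obtained by composing $f^*\phi$ with $f^*\Omega^1_X\to\Omega^1_Y$. Semistability means slope semistability with respect to $\phi$-invariant subsheaves. A Higgs bundle is *curve semistable* if its pullback by every morphism from a smooth connected projective curve is semistable.

**Theorem 1** (Bruzzo–Graña Otero [BG26]). *A nilpotent Higgs bundle $(E,\phi)$ of rank three on $X$ is curve semistable if and only if it is semistable with respect to some polarization and $\Delta(E)=0$.*

### Previous results

The "if" direction holds for all Higgs bundles [BH06, BG11]. The converse was conjectured in [BG11]. It holds when $\phi=0$ [Na99, BH06] and in rank two [BGH23]. Huang [Hu26] showed that it fails for a nilpotent Higgs bundle of rank four.

The only earlier proof of Theorem 1 that I know is the one in [BG26]. It classifies $\phi$ by its order of nilpotency and by the ranks of its kernel and image.

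- For fields of square zero, it finds a divisorial component of a Higgs Grassmannian and applies the criterion of [BGH23, Theorem 3.3].
- For the remaining fields, it works on a surface with the kernel filtration, whose terms are a priori only subsheaves. The Bogomolov–Sommese theorem reduces $\Delta(E)$ to the lengths of two finite subschemes. These are then shown to be empty by resolving two surfaces inside Higgs Grassmannians and using the negativity of exceptional curves.

### What is new

We blow up at the outset, and we use an arbitrary flag that triangularizes $\phi$. A single formula, (2) below, then gives $\Delta(E)$ for every nilpotent field of rank three, with no correction terms. This removes the Higgs Grassmannians, the criterion of [BGH23], the classification of kernels and images, and the analysis of finite subschemes and exceptional curves. A short direct lemma replaces the appeal to the Bogomolov–Sommese theorem.

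No result of [BG26] or [BGH23] is used, but two of their ideas remain. Combining the nef classes $u,v$ with Bogomolov's argument comes from [BG26]. Bounding $\Delta$ by the top power of a nef class, as in Step 2, is the idea behind the criterion of [BGH23].

The proof also yields the following statement.

**Theorem 2.** *The equivalence of Theorem 1 holds for nilpotent Higgs bundles of any rank $r\ge2$ such that $\phi_t^{\,r-1}\neq0$ for some tangent vector $t$.*

This appears to be new for $r\ge4$, although the closing remark of [BG26] announces some unspecified cases in rank four.

## 2. Preliminaries

We quote three standard facts. They hold in every rank, do not involve nilpotency, and are also used in [BG26].

**(A)** *If $n\ge2$ and $(E,\phi)$ is semistable with respect to an ample class $H$, then $\Delta(E)\cdot H^{n-2}\ge0$, and equality implies $\Delta(E)=0$.*

The inequality is the Bogomolov–Simpson inequality [Si88, Si92]; see also [Lan15]. In the case of equality, $\operatorname{End}E$ is a semistable Higgs bundle with $c_1=0$ and $c_2\cdot H^{n-2}=0$. Its rational Chern classes then vanish by [Si92, Theorem 2], and $c_2(\operatorname{End}E)=2r\Delta(E)$.

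**(B)** *A Higgs bundle that is semistable for some polarization and has $\Delta(E)=0$ is curve semistable* [BH06], [BG11, Theorem 4.7].

**(C)** *On a projective variety of dimension $d$, a product of $d$ nef classes is nonnegative (Kleiman). A nef line bundle $M$ with $c_1(M)^d>0$ is big* [Laz04, §1.4 and Theorem 2.2.16].

Nilpotency and curve semistability are preserved by duals and by pullback along any morphism of smooth projective varieties. Moreover, if $(E,\phi)$ is curve semistable of rank $r$ and $F\subset E$ is a $\phi$-invariant subbundle, then
$$\frac{\operatorname{rk}F}{r}\,c_1(E)-c_1(F)\quad\text{is nef.}\tag{1}$$
Indeed, its nonnegativity on a curve is the semistability inequality on the normalization of that curve.

The next lemma is a form of Bogomolov's lemma [Bo78]. Its proof is the classical covering argument.

**Lemma 3.** *Let $X$ be a smooth projective surface. Let $\psi_i\colon A_i\to\Omega^1_X$, for $1\le i\le m$, be nonzero maps from line bundles, with $\psi_i\wedge\psi_j=0$ for all $i,j$. If $M=A_1\otimes\dots\otimes A_m$ is nef, then $c_1(M)^2=0$.*

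*Proof.* Otherwise $M$ is big by (C). So some power $M^k$ has sections $s_0,s_1,s_2$ with $s_1/s_0$ and $s_2/s_0$ algebraically independent.

At the generic point, the images of all the $\psi_i$ are spanned by one rational 1-form $\eta$. Put $N=mk$. The nonzero map
$$(\psi_1\cdots\psi_m)^k\colon M^k\to\operatorname{Sym}^N\Omega^1_X$$
sends $s_j$ to $g_j\eta^N$, where the $g_j$ are nonzero rational functions with $g_j/g_0=s_j/s_0$.

Choose a smooth projective surface $Y$, surjecting onto $X$, on which each $g_j$ has a rational $N$-th root $h_j$. The rational 1-forms $h_j\eta$ on $Y$ are regular, because their $N$-th powers are. Hence they are closed. For $j=1,2$ this gives
$$0=d(h_j\eta)=d(h_j/h_0)\wedge h_0\eta .$$
Therefore $d(h_1/h_0)\wedge d(h_2/h_0)=0$. This contradicts the algebraic independence of the two functions $(h_j/h_0)^N=s_j/s_0$. ∎

## 3. Proof of Theorem 1

On a surface we regard $\Delta(E)$ as a number.

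**Proposition 4.** *A curve semistable nilpotent Higgs bundle $(E,\phi)$ of rank three on a smooth projective surface $X$ has $\Delta(E)\le0$.*

*Proof.* **Step 1: triangularize.** Over the field $\mathbb C(X)$, the contractions of $\phi$ with rational vector fields are commuting nilpotent endomorphisms. So they are strictly triangular with respect to some complete flag. This flag is a rational section of the flag bundle of $E$, and it becomes a morphism after finitely many blow-ups of points.

Pulling back to the blow-up preserves the hypotheses and the number $\Delta(E)$. We may therefore assume that there is a complete flag of *subbundles*
$$0=E_0\subset E_1\subset E_2\subset E_3=E,\qquad \phi(E_i)\subset E_{i-1}\otimes\Omega^1_X .$$
The condition on $\phi$ holds everywhere, because $E_i\to(E/E_{i-1})\otimes\Omega^1_X$ is a map of vector bundles that vanishes generically.

Put $L_i=E_i/E_{i-1}$. In a local frame adapted to the flag,
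$$\phi=\begin{pmatrix}0&\psi_1&*\\0&0&\psi_2\\0&0&0\end{pmatrix}.$$
The superdiagonal entries are global maps $\psi_i\colon L_{i+1}\otimes L_i^{-1}\to\Omega^1_X$, and $\phi\wedge\phi=0$ says that $\psi_1\wedge\psi_2=0$.

Put $\mu=\frac13c_1(E)$. By (1), applied to $E_1$ and $E_2$, the classes
$$u=\mu-c_1(L_1),\qquad v=c_1(L_3)-\mu$$
are nef. The three classes $c_1(L_i)-\mu$ are $-u$, $u-v$ and $v$. Their second elementary symmetric function is $c_2(E)-\frac13c_1(E)^2$, so
$$\Delta(E)=-(u^2-uv+v^2).\tag{2}$$

**Step 2: suppose that $\psi_1=0$ or $\psi_2=0$.** Dualizing preserves $\Delta$ and exchanges $\psi_1$ and $\psi_2$ up to sign. So we may assume that $\psi_1=0$, that is, $\phi(E_2)=0$.

Let $p\colon P\to X$ be the $\mathbb P^1$-bundle of lines in $E_2$, with tautological line bundle $T\subset p^*E_2$. The Higgs field of $p^*E$ kills $T$. Hence $\xi=p^*\mu-c_1(T)$ is nef by (1).

Omitting $p^*$ from classes, the relation $c_2(p^*E_2\otimes T^{-1})=0$ reads
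$$(\xi-u)(\xi+u-v)=0,\qquad\text{that is,}\qquad \xi^2=v\xi+u^2-uv .$$
The class $\xi$ has degree one on the fibres of $p$, and products of three divisor classes from $X$ vanish. By (C) and (2),
$$0\le\xi^3=(u^2-uv+v^2)\,\xi=-\Delta(E).$$

**Step 3: suppose that $\psi_1\ne0$ and $\psi_2\ne0$.** The tensor product of the sources of $\psi_1$ and $\psi_2$ is $L_3\otimes L_1^{-1}$, whose class $u+v$ is nef. Lemma 3 gives $(u+v)^2=0$. The numbers $u^2$, $uv$ and $v^2$ are nonnegative by (C), so all three vanish. By (2), $\Delta(E)=0$. ∎

*Proof of Theorem 1.* The "if" direction is (B). Conversely, let $(E,\phi)$ be curve semistable. If $n\le1$ there is nothing to prove, so let $n\ge2$ and fix a very ample class $H$.

The Higgs bundle is $H$-semistable. Indeed, a saturated invariant subsheaf is a subbundle outside a set of codimension at least two. If it destabilized $E$, it would also destabilize the restriction of $E$ to a general complete intersection of $n-1$ members of $|H|$.

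Let $S$ be a smooth surface cut out by $n-2$ general members of $|H|$, with $S=X$ if $n=2$. Proposition 4 gives
$$\Delta(E)\cdot H^{n-2}=\Delta(E|_S)\le0 .$$
By (A), $\Delta(E)=0$. ∎

## 4. Regular nilpotent fields of any rank

This section is not needed for Theorem 1.

*Proof of Theorem 2.* The condition $\phi_t^{\,r-1}\ne0$ defines a dense open set of tangent vectors. It therefore holds for some tangent vector of a general complete intersection surface, and it survives blow-ups. By the reduction just given, it suffices to prove that $\Delta(E)=0$ when $X$ is a surface and $(E,\phi)$ is curve semistable.

As in Step 1, we may assume that $\phi$ is strictly triangular for a complete flag of subbundles $E_i$. Write $L_i=E_i/E_{i-1}$, and let
$$\psi_i\colon A_i=L_{i+1}\otimes L_i^{-1}\longrightarrow\Omega^1_X\qquad(1\le i<r)$$
be the superdiagonal entries. The only entry of $\phi_t^{\,r-1}$ that can be nonzero is $\psi_1(t)\cdots\psi_{r-1}(t)$, so every $\psi_i$ is nonzero. The $(i,i+2)$ entry of $\phi\wedge\phi=0$ gives $\psi_i\wedge\psi_{i+1}=0$. Thus all the $\psi_i$ are generically proportional.

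By (1), the classes $u_i=\frac ir c_1(E)-c_1(E_i)$ are nef. They satisfy $u_0=u_r=0$ and
$$c_1(L_i)-\tfrac1rc_1(E)=u_{i-1}-u_i .$$
The line bundle $M=\bigotimes_{i<j}(L_j\otimes L_i^{-1})$ is a tensor product of the $A_i$, with repetitions. Its class is
$$c_1(M)=\sum_{j=1}^r(2j-r-1)(u_{j-1}-u_j)=2\sum_{i=1}^{r-1}u_i .$$
Lemma 3 gives $(\sum_i u_i)^2=0$, so $u_iu_j=0$ for all $i,j$ by (C). Since $\Delta(E)$ is the second elementary symmetric function of the classes $u_{i-1}-u_i$, it vanishes. ∎

## References

**[Bo78]** F. A. Bogomolov, *Holomorphic tensors and vector bundles on projective varieties*, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978), 1227–1287.

**[BG11]** U. Bruzzo and B. Graña Otero, *Semistable and numerically effective principal (Higgs) bundles*, Adv. Math. 226 (2011), 3655–3676.

**[BG26]** U. Bruzzo and B. Graña Otero, *Rank 3 curve semistable Higgs bundles: the nilpotent case*, arXiv:2610.32900.

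**[BGH23]** U. Bruzzo, B. Graña Otero and D. Hernández Ruipérez, *On a conjecture about Higgs bundles for rank 2 and some inequalities*, Mediterr. J. Math. 20 (2023); arXiv:2208.10554.

**[BH06]** U. Bruzzo and D. Hernández Ruipérez, *Semistability vs. nefness for (Higgs) vector bundles*, Differential Geom. Appl. 24 (2006), 403–416.

**[Hu26]** P. Huang, *A counterexample to the curve semistability conjecture for Higgs bundles*, arXiv:2608.22448.

**[Lan15]** A. Langer, *Bogomolov's inequality for Higgs sheaves in positive characteristic*, Invent. Math. 199 (2015), 889–920.

**[Laz04]** R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

**[Na99]** N. Nakayama, *Normalized tautological divisors of semi-stable vector bundles*, RIMS Kôkyûroku 1078 (1999), 167–173.

**[Si88]** C. T. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988), 867–918.

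**[Si92]** C. T. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992), 5–95.
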